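# Sharp power bounds for generalized estimating equations analyses of unbalanced multilevel cluster randomized trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Turner, Preisser and Li derived the variance of the generalized estimating equations (GEE) estimator of the intervention effect in four-level trials with equal sizes at every level. We treat any number of levels and arbitrary unequal sizes, with randomization at any level and any link and variance functions. We obtain the exact asymptotic variance and determine how much imbalance can cost. Let $\omega_s$ be the angle whose tangent is the coefficient of variation of the square root of size at level $s$. With randomization at the highest level, the variance is between $1$ and $\sec^2(\sum_s\omega_s)$ times its balanced value whenever $\sum_s\omega_s<\pi/2$. This holds for all nonnegative variance components and any dependence among the sizes. The bound is sharp, and it is also met by a weighted analysis that needs no correlation estimates. For contrasts randomized within higher-level units, the sharp bound valid for all block sizes involves twice the angle. For independent sizes with given means, variances and ranges, we identify the exact best and worst cases at every level of randomization.

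**Key words:** Cluster randomized trials; Design effect; Nested exchangeable correlation; Relative efficiency; Unequal cluster sizes.

## 1 Introduction

Cluster randomized trials (CRTs) in health systems often have several levels of nesting. In the RESHAPE trial, for example, patients are seen by providers, who work in health facilities, which belong to the municipalities that are randomized. Motivated by this trial, Wang et al. (2021, Theorem 2) expressed the variance of the GEE estimator in a four-level design through the eigenvalues of the correlation matrix. Their theorem covers randomization at any level and arbitrary link and variance functions. It requires all municipalities to have the same number of facilities, all facilities the same number of providers, and all providers the same number of patients. They examined unequal numbers of patients by simulation and left designs with more levels open.

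Unequal sizes are well studied in two-level trials (Table 1). The usual planning rule puts the relative efficiency at about $1-\mathrm{CV}^2/4$ or more, where CV is the coefficient of variation of cluster size (van Breukelen et al., 2007). The rule is convenient because it does not involve the intraclass correlation coefficient (ICC), but it comes from a Taylor expansion and is not a guarantee. With more levels, the losses at different levels interact. The sizes may also be dependent, as when large facilities have the busiest providers. We know of no sharp bound on the resulting loss for three or more levels.

**Table 1.** Closest earlier results.

| Reference | Levels | Sizes | Result |
|---|---|---|---|
| Eldridge et al. (2006) | 2 | Unequal | Design effect of the size-weighted analysis |
| van Breukelen et al. (2007); Candel and van Breukelen (2010) | 2 | Unequal | Approximate relative efficiency |
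| Girling (2018) | 2, with repeated periods | Unequal | Least favourable size distribution |
| Moerbeek et al. (2000); Teerenstra et al. (2010) | Up to 3 | Equal | Variance formulas |
| Liu and Colditz (2020) | 3 | Unequal | Relative efficiency formula, explored numerically |
| Wang et al. (2021) | 4 | Equal | Variance for randomization at any level |

In this article, we remove both the balance assumption and the limit of four levels. Theorem 1 shows that the formula of Wang et al. keeps its form once the eigenvalues are replaced by quantities computed recursively. Our main results, Theorems 2 and 3, bound these quantities sharply and in closed form, using one summary of size variation per level. They rest on an inequality for harmonic means of several probability densities (Lemma 2). Theorem 4 gives the exact extremes of the variance for independent sizes, and Theorem 5 treats working independence. Proofs are in the Appendix.

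## 2 Generalized estimating equations and the correlation structure

Consider $N$ clusters with $H\ge2$ levels. Observations are at level 1 and clusters at level $H$. A unit $v$ at level $s\ge2$ consists of $m_v\ge1$ units at level $s-1$, called its children. We call $m_v$ the *size* of $v$, and write $n_v$ for the number of observations in $v$. The resulting tree is the *shape* of the cluster, and $\mathcal U_s$ is its set of level-$s$ units.

Clusters are independent, and their shapes are drawn from a common distribution with finite support. This distribution is otherwise arbitrary, so sizes within a cluster may be dependent in any way.

Given the shape and the assignments, an observation with intervention indicator $x$ has mean $\mu$ and variance $\phi\nu(\mu)$, where $g(\mu)=\beta_1+\beta_2x$. Two distinct observations whose smallest common unit is at level $s$ have correlation $\alpha_{s-2}$. Put $\alpha_{H-1}=0$, $\theta_1=1-\alpha_0$, and $\theta_s=\alpha_{s-2}-\alpha_{s-1}$ for $s\ge2$. The correlation matrix of a cluster is then

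$$\mathbf R=\sum_{s=1}^H\theta_s\sum_{v\in\mathcal U_s}\mathbf 1_v\mathbf 1_v',\tag{1}$$

where $\mathbf 1_v$ indicates the observations in $v$. We assume

$$1>\alpha_0\ge\alpha_1\ge\dots\ge\alpha_{H-2}\ge0.\tag{2}$$

The GEE estimator (Liang and Zeger, 1986) solves $\sum_i\mathbf D_i'\mathbf V_i^{-1}(\mathbf Y_i-\boldsymbol\mu_i)=\mathbf 0$, where $\mathbf D_i=\partial\boldsymbol\mu_i/\partial\boldsymbol\beta'$ and $\mathbf V_i$ is the covariance matrix implied by (1). The asymptotic variance $\sigma_\beta^2$ of $\sqrt N(\hat\beta_2-\beta_2)$ is the $(2,2)$ element of $\{E(\mathbf D_i'\mathbf V_i^{-1}\mathbf D_i)\}^{-1}$.

Let $k_s=E|\mathcal U_s|$. The average of a unit-level quantity $y_v$ over all level-$s$ units is $E_s(y)=k_s^{-1}E\sum_{v\in\mathcal U_s}y_v$. Define

$$\bar m_s=E_s(m)=\frac{k_{s-1}}{k_s},\qquad \bar n_s=\bar m_2\cdots\bar m_s,\qquad \lambda_r=\sum_{s\le r}\theta_s\bar n_s,$$

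with $\bar n_1=1$ and $\bar n=\bar n_H=k_s\bar n_s$. In a balanced design with all sizes at least two, $\lambda_1,\dots,\lambda_H$ are the eigenvalues of $\mathbf R$.

**Remark 1.** Condition (2) holds exactly when (1) is positive definite for every shape. Sufficiency is clear. For necessity, $\lambda_1=\theta_1$, and if $\theta_s<0$ for some $s\ge2$, then $\lambda_s<0$ in a balanced design with $\bar m_s$ large.

Without balance, a recursion takes the place of the eigenvalues. Let $\mathbf R_v$ be the matrix on the observations in $v$ formed from the terms of (1) that belong to $v$ and to the units inside it. For a vector $\mathbf z$ with restriction $\mathbf z_v$, put

$$w_v=\mathbf 1'\mathbf R_v^{-1}\mathbf 1,\qquad e_v=\mathbf 1'\mathbf R_v^{-1}\mathbf z_v,\qquad q_v=\mathbf z_v'\mathbf R_v^{-1}\mathbf z_v.$$

**Lemma 1.** *At level 1, $w_v=1/\theta_1$. For $v$ at level $s\ge2$, let $A_v=\sum_uw_u$ and $B_v=\sum_ue_u$, with sums over the children of $v$. Then*

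$$w_v=\frac{A_v}{1+\theta_sA_v},\qquad e_v=\frac{B_v}{1+\theta_sA_v},\qquad q_v=\sum_uq_u-\frac{\theta_sB_v^2}{1+\theta_sA_v}.$$

This is the Sherman–Morrison formula applied to $\mathbf R_v=\bigoplus_u\mathbf R_u+\theta_s\mathbf 1\mathbf 1'$. Such recursions are standard for nested random effects (Longford, 1987).

## 3 Power and sample size considerations

Under the usual $t$ approximation, a two-sided test of size $\alpha$ has power $1-\gamma$ against $\beta_2=\Delta$ when

$$N\ge(t_{\alpha/2,N-2}+t_{\gamma,N-2})^2\,\sigma_\beta^2/\Delta^2.\tag{3}$$

It therefore suffices to compute or bound $\sigma_\beta^2$.

Let $\pi_c\in(0,1)$ and $\pi_t=1-\pi_c$ be the allocation proportions. Under randomization at level $H$, a cluster is a control with probability $\pi_c$, independently of its shape. Under randomization at level $r<H$, each unit $v$ at level $r+1$ is a *block*. A uniformly chosen set of $\pi_cm_v$ of its children are controls, independently across blocks. We assume that $\pi_cm_v$ is an integer, so $m_v\ge2$.

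With $\mu_c$ and $\mu_t$ the two arm means, put $\rho_c=\sqrt{\phi\nu(\mu_c)}\,g'(\mu_c)$ and $\rho_t=\sqrt{\phi\nu(\mu_t)}\,g'(\mu_t)$, both assumed nonzero.

### 3.1 A general variance expression

For a block $v$, and then recursively for $v$ at level $s>r+1$, define respectively

$$U_v=\frac1{m_v-1}\sum_{u<u'}(w_u-w_{u'})^2,\qquad U_v=\sum_u\frac{U_u}{(1+\theta_{s-1}A_u)^2},$$

where the sums run over children of $v$.

**Theorem 1.** *For any number of levels, any distribution of shapes, any link and variance functions, and randomization at any level $r$,*

$$\sigma_\beta^2=\frac{\Lambda_r}{\bar n}\left(\frac{\rho_c^2}{\pi_c}+\frac{\rho_t^2}{\pi_t}\right)+\frac{(\Lambda_H-\Lambda_r)(\rho_c-\rho_t)^2}{\bar n},\tag{4}$$

*where $\Lambda_H=\bar n/E_H(w)$ and, for $r<H$,*

$$\frac{\bar n}{\Lambda_r}=E\left\{\sum_{v\in\mathcal U_r}w_v-\sum_{s>r}\sum_{v\in\mathcal U_s}\frac{\theta_sU_v}{1+\theta_sA_v}\right\}.\tag{5}$$

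**Remark 2.** In a balanced design, $w_v=\bar n_s/\lambda_s$ at level $s$ and $U_v=0$. Thus $\Lambda_r=\lambda_r$, and $H=4$ gives the formula of Wang et al. In general, (4) can be written as

$$\bar n\,\sigma_\beta^2=\frac{(\pi_c\rho_t+\pi_t\rho_c)^2}{\pi_c\pi_t}\,\Lambda_r+(\rho_c-\rho_t)^2\,\Lambda_H.\tag{6}$$

Both coefficients are nonnegative, so bounds on $\Lambda_r$ and $\Lambda_H$ give bounds on $\sigma_\beta^2$ for every type of outcome.

### 3.2 A sharp bound for randomization at the highest level

Theorem 1 needs the joint distribution of all sizes, which is rarely known at the design stage. We summarize each level by one *imbalance angle*,

$$\omega_s=\arccos\frac{E_s(\sqrt m)}{\sqrt{\bar m_s}},\qquad\Omega_r=\omega_2+\dots+\omega_r,\qquad\Omega_1=0.$$

Equivalently, $\tan\omega_s$ is the CV of $\sqrt{m_v}$ among level-$s$ units.

In a *two-type design*, each cluster is either small or large. Every level-$s$ unit has size $a_s$ in a small cluster and $b_s\ge a_s$ in a large one. Write $a=\prod_sa_s$ and $b=\prod_sb_s$.

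**Theorem 2.** *For every distribution of shapes and all ICCs satisfying (2), $\Lambda_H\ge\lambda_H$. If $\Omega_H<\pi/2$, then*

$$\lambda_H\le\Lambda_H\le\frac{\lambda_H}{\cos^2(\omega_2+\dots+\omega_H)}.\tag{7}$$

*The upper bound is attained by every two-type design when all ICCs equal $1/(1+\sqrt{ab})$. The angle vectors of these designs are dense in $\{\omega_s\ge0,\ \Omega_H<\pi/2\}$.*

Hence no smaller continuous function of the angles can replace $\sec^2\Omega_H$, and the threshold $\pi/2$ cannot be raised. For randomization at level $H$, requirement (3) is guaranteed by

$$N\ge\frac{(t_{\alpha/2,N-2}+t_{\gamma,N-2})^2}{\Delta^2}\times\frac{\lambda_H}{\bar n\cos^2\Omega_H}\left(\frac{\rho_c^2}{\pi_c}+\frac{\rho_t^2}{\pi_t}\right).$$

Here $\rho^2=\phi$ for a continuous outcome with identity link, $\rho^2=1/\{\mu(1-\mu)\}$ for a binary outcome with logit link, and $\rho^2=1/\mu$ for a Poisson outcome with log link.

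**Remark 3.** Let $\mathrm{CV}_s$ be the CV of the sizes at level $s$. Hölder's inequality gives $\bar m_s^3\le\{E_s(\sqrt m)\}^2E_s(m^2)$, so $\tan\omega_s\le\mathrm{CV}_s$ always. When sizes stay close to their means, $\omega_s\approx\mathrm{CV}_s/2$ and

$$\cos^2\Omega_H\approx1-(\mathrm{CV}_2+\dots+\mathrm{CV}_H)^2/4.$$

Thus (7) is a rigorous multilevel counterpart of the rule of van Breukelen et al. (2007). The CVs add before they are squared. With equal small CVs, adding up the two-level losses understates the worst loss by a factor of about $H-1$.

### 3.3 Randomization at lower levels

Within a block, the two arms can receive unequal amounts of information. This causes a further loss.

**Theorem 3.** *Let $r<H$, and put $\delta=\arcsin(\bar m_{r+1}^{-1/2})$. Then $\Lambda_r\ge\lambda_r$. Each of the following holds whenever the angle in it is less than $\pi/2$:*

*(a) $\Lambda_r\le\lambda_r\sec^2(2\Omega_r)$;*

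*(b) $\Lambda_r\le\lambda_r\sec^2(\Omega_r+\delta)$;*

*(c) $\Lambda_r\le\lambda_r\sec^2\Omega_r$, if the children of each block all have the same shape.*

*For $r\ge2$ and dense sets of admissible angle vectors, (a) is approached arbitrarily closely with blocks of two, and (c) is attained with blocks of any size. For $r\ge2$ and every constant block size, $\Lambda_r/\lambda_r$ is unbounded over designs with $\Omega_r+\delta<\pi/2$.*

**Remark 4.** The sizes above level $r$ do not enter (a) or (c). In particular, $\Lambda_1=1-\alpha_0$ in every design. When $\rho_c=\rho_t$, these bounds apply directly to $\sigma_\beta^2$; otherwise they are combined with (7) through (6). The balanced formula evaluated at the mean sizes never exceeds the true variance, at any level of randomization.

**Remark 5.** For small angles, the worst loss in (a) is four times that in (c). Matching units on size removes this extra loss. By (b), it also vanishes as the blocks become large.

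### 3.4 Independent sizes with known means and variances

When sizes are independent, the extremes can be found for each value of the ICCs and each block size.

Let $\mathcal L$ be the distribution of a size $m$ on the integers in $[l,u]$, where $1\le l\le u$ are integers. If $m$ is constant, set $\mathcal L^-=\mathcal L^+=\mathcal L$. Otherwise put

$$d=E(m-l),\qquad \zeta=E\{(m-l)^2\}/d,\qquad j=\lfloor\zeta\rfloor.$$

Let $\mathcal L^-$ have mass $d(j+1-\zeta)/j$ at $l+j$, mass $d(\zeta-j)/(j+1)$ at $l+j+1$, and the remaining mass at $l$. Define $\mathcal L^+$ in the same way from $u-m$, with the corresponding masses at $u-j$, $u-j-1$ and $u$. These are the discrete extremal distributions of Denuit and Lefèvre (1997). They lie in $[l,u]$ and have the same mean and variance as $\mathcal L$.

**Theorem 4.** *Let randomization be at any level $r$, and fix any distribution for the part of the shape above level $r$. Given that part, suppose that each unit at level $s=2,\dots,r$ draws its size independently from $\mathcal L_s$. Then, for all ICCs satisfying (2) and all link and variance functions,*

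$$\sigma_\beta^2(\mathcal L_2^+,\dots,\mathcal L_r^+)\le\sigma_\beta^2(\mathcal L_2,\dots,\mathcal L_r)\le\sigma_\beta^2(\mathcal L_2^-,\dots,\mathcal L_r^-).$$

*The outer terms are therefore the minimum and maximum of the variance over all size distributions with the given means, variances and ranges.*

Both extremes are finite sums by Theorem 1. The extremal distributions do not depend on the ICCs, so the same pair serves throughout a sensitivity analysis.

### 3.5 Using an independence working correlation

Wang et al. (2021, Theorem 3) showed that working independence loses no efficiency in balanced designs. Without balance it can lose a great deal, but suitable weights restore the guarantee (7).

**Theorem 5.** *(a) Under working independence, the asymptotic sandwich variance is given by (4) with $\Lambda_r$ and $\Lambda_H$ replaced by $\tilde\Lambda_r$ and $\tilde\Lambda_H$, where*

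$$\tilde\Lambda_r=\sum_{s\le r}\theta_s\frac{E_s(n^2)}{\bar n_s}+\frac{\alpha_{r-1}}{\bar n}\,E\sum_{v\in\mathcal U_{r+1}}\frac{\sum_{u<u'}(n_u-n_{u'})^2}{m_v-1}.$$

*The inner sum is over children of $v$, and the second term is absent for $r=H$.*

*(b) Let $r=H$ and $\Omega_H<\pi/2$. There are explicit nonnegative observation weights, not depending on the ICCs, for which the weighted independence estimator has asymptotic variance at most*

$$\frac{\lambda_H}{\bar n\cos^2\Omega_H}\left(\frac{\rho_c^2}{\pi_c}+\frac{\rho_t^2}{\pi_t}\right)$$

*simultaneously for all ICCs satisfying (2).*

Part (a) extends the design effect of Eldridge et al. (2006). The weights in (b) are given in Appendix F. They depend only on the sizes of the units containing the observation and on the constants $\bar m_s$ and $\omega_s$. For $H=2$, they weight each cluster mean by the square root of the cluster size.

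## 4 Application to the RESHAPE trial

Wang et al. assumed 3 facilities per municipality, 3 providers per facility and 36 patients per provider, with ICCs $(0.05,0.04,0.03)$. Their design effect is $\lambda_4=12.11$. With equal allocation and a logit link, 22 municipalities give 80% power at the 5% level to distinguish prevalences of 78.5% and 88%. We consider two hypothetical departures from balance that keep all three mean sizes.

First, suppose that only the numbers of patients vary, independently, with standard deviation 18 and range 9 to 72. The least favourable distribution has masses $4/13$ and $9/13$ at 9 and 48. The most favourable has masses $4/5$ and $1/5$ at 27 and 72. By Theorem 4, $\Lambda_4$ ranges from 12.19 to 12.25, to two decimals, and 22 municipalities still suffice. This agrees with the robustness that Wang et al. saw in their simulations.

Second, suppose that sizes vary together. Three quarters of the municipalities have sizes $(2,2,18)$ and one quarter have sizes $(6,4,45)$. Theorem 1 gives $\Lambda_4=14.48$, and (3) requires 26 municipalities under equal allocation.

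In this second design $\Omega_4=35.9^\circ$, so the inflation $\Lambda_4/\lambda_4$ cannot exceed $\sec^2\Omega_4\approx1.52$ for any design with these angles. It is 1.20 at the planned ICCs and 1.41 when all ICCs are 0.01, and it reaches the bound when they are all about 0.0036. At the planned ICCs, unweighted working independence has design effect 30.3, whereas the weights of Theorem 5 guarantee at most 18.5.

## 5 Discussion

The balanced four-level variance formula extends to arbitrary nested designs, and the worst effect of imbalance is governed by a sum of angles, one for each level. Theorem 1 applies when the distribution of shapes is known. Theorem 4 applies when sizes can be taken as independent. Theorems 2 and 3 give inflation factors that need neither the ICCs nor the dependence among sizes.

Two questions of sharpness remain for lower-level randomization with dependent sizes. For unmatched blocks of one fixed size greater than two, Theorem 3 identifies the angle at which a finite guarantee ceases to exist, but not the best constant below that angle. Also, when $\rho_c\ne\rho_t$, the bounds on the two terms of (6) need not be attained by the same design.

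Our results concern the asymptotic variance and assume that the mean model holds conditionally on the sizes. Informative sizes and small-sample corrections to the sandwich variance need separate treatment.

## Appendix

### A. Proof of Theorem 1

Let $\mathbf z$ have entries $(x-\pi_t)/\sqrt{\pi_c\pi_t}$. Given the shape, each entry has mean zero and variance one. Define a linear reparametrization, with $\rho_c$ and $\rho_t$ fixed at their true values, by

$$\beta_1/\rho_c=\gamma_1-\gamma_2\sqrt{\pi_t/\pi_c},\qquad(\beta_1+\beta_2)/\rho_t=\gamma_1+\gamma_2\sqrt{\pi_c/\pi_t}.$$

After each row is divided by the outcome's standard deviation, $\partial\boldsymbol\mu/\partial\boldsymbol\gamma'$ equals $(\mathbf 1,\mathbf z)$. Since $E(\mathbf 1'\mathbf R^{-1}\mathbf z)=0$, the information for $\boldsymbol\gamma$ is diagonal, with entries $E(\mathbf 1'\mathbf R^{-1}\mathbf 1)$ and $E(\mathbf z'\mathbf R^{-1}\mathbf z)$. Moreover,

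$$\beta_2=(\rho_t-\rho_c)\gamma_1+\frac{\pi_c\rho_t+\pi_t\rho_c}{\sqrt{\pi_c\pi_t}}\gamma_2.$$

This proves (6) with

$$\bar n/\Lambda_H=E(\mathbf 1'\mathbf R^{-1}\mathbf 1),\qquad\bar n/\Lambda_r=E(\mathbf z'\mathbf R^{-1}\mathbf z).\tag{8}$$

The two definitions agree when $r=H$. Equation (4) follows from the identity

$$\frac{(\pi_c\rho_t+\pi_t\rho_c)^2}{\pi_c\pi_t}=\frac{\rho_c^2}{\pi_c}+\frac{\rho_t^2}{\pi_t}-(\rho_c-\rho_t)^2.$$

So far only positive definiteness has been used. In a balanced design, $\mathbf 1$ and $\mathbf z$ are eigenvectors with eigenvalues $\lambda_H$ and $\lambda_r$, so the balanced formula follows even without (2).

Now let $r<H$ and condition on the shape. On a level-$r$ unit $u$, the vector $\mathbf z$ has a constant value $z_u$. Hence $e_u=w_uz_u$ and $E(q_u)=w_u$. In a block $v$, the $z_u$ are exchangeable and sum to zero, so their covariances are $-1/(m_v-1)$. It follows that

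$$E(B_v^2)=\frac{m_v\sum_uw_u^2-A_v^2}{m_v-1}=U_v.\tag{9}$$

For $v$ above the blocks, the terms $e_u$ of $B_v$ are independent with mean zero. Lemma 1 then gives $E(B_v^2)=U_v$ by induction. Summing the recursion for $q_v$ and taking expectations gives (5). ∎

### B. An inequality for harmonic means of densities

The angles below are those of Bhattacharyya (1943). The pointwise step (12) is in the spirit of the proof of Kantorovich's inequality by Diaz and Metcalf (1963).

**Lemma 2.** *Let $P_1,\dots,P_J$ be nonnegative random variables with mean one on a finite probability space. Put $\eta_j=\arccos\mathbb E\sqrt{P_{j-1}P_j}$, and suppose that $\Omega=\eta_2+\dots+\eta_J<\pi/2$. Define*

$$\vartheta_j=\sum_{i=2}^j\eta_i-\frac\Omega2,\qquad\xi_j=\frac{\sqrt{P_j}}{\cos\vartheta_j},\qquad C=\frac{\xi_1+\xi_J}2,\qquad h=\frac12\sum_{j=2}^J|\xi_j-\xi_{j-1}|,$$

*and $F=\max(C^2-h^2,0)$. Then $\mathbb EF>0$, $F$ vanishes outside the event $K=\{\min_jP_j>0\}$, and*

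$$\mathbb E(F^2/P_j;K)\le(\mathbb EF)^2\sec^2\Omega\qquad\text{for every }j.\tag{10}$$

*Consequently, for all $t_j\ge0$ with sum one,*

$$\mathbb E\Big\{\Big(\sum_jt_j/P_j\Big)^{-1};K\Big\}\ge\cos^2\Omega.\tag{11}$$

*Proof.* Write $\|\cdot\|$ for the $L^2$ norm and put $\tau=\tan(\Omega/2)<1$. We have $\|\xi_j\|^2=1+\tan^2\vartheta_j$ and

$$\mathbb E(\xi_j\xi_{j-1})=\frac{\cos(\vartheta_j-\vartheta_{j-1})}{\cos\vartheta_j\cos\vartheta_{j-1}}=1+\tan\vartheta_j\tan\vartheta_{j-1}.$$

Therefore $\|\xi_j-\xi_{j-1}\|=\tan\vartheta_j-\tan\vartheta_{j-1}$. These lengths sum to $2\tau$, so the triangle inequality gives $\|h\|\le\tau$ and $\|\xi_J-\xi_1\|\le2\tau$. By the parallelogram law,

$$\|C\|^2=1+\tau^2-\|\xi_J-\xi_1\|^2/4\ge1.$$

Pointwise, $|\xi_j-C|\le(|\xi_j-\xi_1|+|\xi_j-\xi_J|)/2\le h$. Hence

$$0\le F\le\big|C^2-(\xi_j-C)^2\big|=\xi_j\,|2C-\xi_j|.\tag{12}$$

In particular, $F=0$ outside $K$. Since $\xi_j^2=\|\xi_j\|^2P_j$, inequality (12) gives

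$$\sqrt{\mathbb E(F^2/P_j;K)}\le\|\xi_j\|\,\|2C-\xi_j\|\le\frac{\|\xi_j\|^2+\|2C-\xi_j\|^2}2=\|C\|^2+\|\xi_j-C\|^2\le\|C\|^2+\|h\|^2.$$

On the other hand, $\mathbb EF\ge\|C\|^2-\|h\|^2>0$. As $\|h\|/\|C\|\le\tau$,

$$\frac{\|C\|^2-\|h\|^2}{\|C\|^2+\|h\|^2}\ge\frac{1-\tau^2}{1+\tau^2}=\cos\Omega,$$

which proves (10). Finally, with $S=\sum_jt_j/P_j$ on $K$, the Cauchy–Schwarz inequality gives $(\mathbb EF)^2\le\mathbb E(S^{-1};K)\,\mathbb E(F^2S;K)$. Together with (10), this proves (11). ∎

### C. Proof of Theorem 2

We show for every level $r$ that

$$\frac{\bar n_r}{\lambda_r}\cos^2\Omega_r\le E_r(w)\le\frac{\bar n_r}{\lambda_r},\tag{13}$$

where the left inequality requires $\Omega_r<\pi/2$. The case $r=H$ is (7).

*Right inequality.* The function $\psi_s(x)=x/(1+\theta_sx)$ is increasing and concave, and $E_s(A)=\bar m_sE_{s-1}(w)$. Jensen's inequality gives

$$\frac{\bar n_s}{E_s(w)}\ge\theta_s\bar n_s+\frac{\bar n_{s-1}}{E_{s-1}(w)}.$$

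Induction from $E_1(w)=1/\theta_1$ proves the claim. This is a form of the Nash-Williams inequality for electrical networks (Lyons and Peres, 2016, Chapter 2).

*Left inequality.* Draw a level-$r$ unit $v$ according to $E_r$. Descend from it to level 1, choosing a child uniformly at each step. Write $\mathbb E$ for expectation under this scheme and $M_s$ for the size of the level-$s$ unit visited. Put

$$P_s=\prod_{j=s+1}^r\frac{M_j}{\bar m_j},\qquad P_r=1.$$

The scheme gives a particular level-$s$ unit the weight $1/(k_rM_{s+1}\cdots M_r)=1/(k_sP_s)$, times the probability of its cluster's shape. Thus $\mathbb E(P_sy)=E_s(y)$ for any quantity $y$ attached to the visited level-$s$ unit. In particular,

$$\mathbb EP_s=1,\qquad\mathbb E\sqrt{P_{s-1}P_s}=\mathbb E\big(P_s\sqrt{M_s/\bar m_s}\big)=\cos\omega_s.\tag{14}$$

Let $X_1=1/\theta_1$ and $X_s=\psi_s(M_sX_{s-1})$. We claim that $\mathbb E(X_s\mid u)\le w_u$, where $u$ is the level-$s$ unit visited. This holds for $s=1$. If it holds at level $s-1$, then $\mathbb E(M_sX_{s-1}\mid u)\le A_u$, and Jensen's inequality gives it at level $s$.

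Unwinding $1/X_s=\theta_s+1/(M_sX_{s-1})$ now yields

$$w_v\ge\mathbb E(X_r\mid v),\qquad X_r=\frac{\bar n_r}{\lambda_r}\Big(\sum_{s\le r}t_s/P_s\Big)^{-1},\qquad t_s=\frac{\theta_s\bar n_s}{\lambda_r}.\tag{15}$$

The $t_s$ are nonnegative and sum to one. So (11), (14) and (15) prove (13).

*Sharpness.* In a two-type design, let $\sin^2\varphi_s$ be the proportion of level-$s$ units that lie in large clusters, with $0<\varphi_s<\pi/2$. Then

$$\sin^2\varphi_{s-1}=\frac{b_s}{\bar m_s}\sin^2\varphi_s,\qquad\cos^2\varphi_{s-1}=\frac{a_s}{\bar m_s}\cos^2\varphi_s.$$

Hence $\cos\omega_s=\sin\varphi_s\sin\varphi_{s-1}+\cos\varphi_s\cos\varphi_{s-1}$. This gives $\omega_s=\varphi_{s-1}-\varphi_s$ and $\Omega_H=\varphi_1-\varphi_H$. The same calculation for the cluster total $n\in\{a,b\}$ gives $\cos\Omega_H=E\sqrt{n/\bar n}$.

Let all ICCs equal $\alpha_0=1/(1+\sqrt{ab})$. For both values of $n$,

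$$1-\alpha_0+\alpha_0n=c\sqrt n,\qquad c=\alpha_0(\sqrt a+\sqrt b).$$

A cluster therefore has $w=\sqrt n/c$, and $\lambda_H=cE\sqrt n$. It follows that $\lambda_H/\Lambda_H=(E\sqrt n)^2/\bar n=\cos^2\Omega_H$.

Every sequence $0<\varphi_H\le\dots\le\varphi_1<\pi/2$ with rational $\tan^2\varphi_s$ arises in this way, by taking $b_s/a_s=\tan^2\varphi_{s-1}/\tan^2\varphi_s$. This proves the density claim. ∎

### D. Proof of Theorem 3

By (5), $\bar n_r/\Lambda_r\le E_r(w)$, with equality if all $U_v$ vanish. So (13) gives $\Lambda_r\ge\lambda_r$ and part (c). For equality in (c), apply the two-type construction to the level-$r$ units, with each block containing one type only and $\theta_s=0$ for $s>r$.

For (a) and (b), Lemma 1 and the Cauchy–Schwarz inequality give

$$q_v-\frac{e_v^2}{w_v}=\sum_uq_u-\frac{B_v^2}{A_v}\ge\sum_u\Big(q_u-\frac{e_u^2}{w_u}\Big).$$

Apply the inequality at all units above the blocks, and the equality at the blocks. By (8) and (9),

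$$\frac{\bar n}{\Lambda_r}\ge E\sum_{v\in\mathcal U_{r+1}}G_v,\qquad G_v=A_v-\frac{U_v}{A_v}=\frac{m_v}{m_v-1}\Big(A_v-\frac{\sum_uw_u^2}{A_v}\Big).\tag{16}$$

*Part (a).* Since $A_v\ge w_u+w_{u'}$, we have the known elementary inequality

$$G_v=\frac1{m_v-1}\sum_{u<u'}\Big\{w_u+w_{u'}-\frac{(w_u-w_{u'})^2}{A_v}\Big\}\ge\frac1{m_v-1}\sum_{u\ne u'}\frac2{1/w_u+1/w_{u'}},$$

where the last sum is over ordered pairs.

Draw $u$ according to $E_r$, and draw $u'$ uniformly from the other children of its block. The pair is exchangeable, so $u'$ also has the distribution given by $E_r$. Descend independently from $u$ and $u'$, obtaining $P_s$ and $P_s'$ as in Appendix C. The harmonic mean is increasing and jointly concave, so (15) and (16) imply

$$\frac{\lambda_r}{\Lambda_r}\ge\mathbb E\Big\{\sum_{s\le r}\frac{t_s}2\Big(\frac1{P_s}+\frac1{P_s'}\Big)\Big\}^{-1}.$$

Because $P_r=P_r'=1$, the sequence $P_1,\dots,P_r,P_r',\dots,P_1'$ has total angle $2\Omega_r$. Inequality (11) proves (a).

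*Part (b).* By (16), $G_v\ge A_v-\max_uw_u$. Delete from each block one child with the largest $w_u$. Let $K$ be the event that a unit drawn according to $E_r$ is not deleted. Its probability is $1-1/\bar m_{r+1}=\cos^2\delta$. By (15) and (16),

$$\frac{\lambda_r}{\Lambda_r}\ge\mathbb E\Big\{\Big(\sum_{s\le r}t_s/P_s\Big)^{-1};K\Big\}.$$

The variable $P_{r+1}=1_K/\cos^2\delta$ has mean one and makes the angle $\delta$ with $P_r=1$. Applying (11) to $P_1,\dots,P_{r+1}$ with $t_{r+1}=0$ proves (b).

*Sharpness.* Let every block have $m$ children, one large and $m-1$ small, with two-type sizes at levels $2,\dots,r$ and totals $b$ and $a$. Then $\varphi_r=\delta$ and

$$\sin^2(\Omega_r+\delta)=b/T,\qquad T=b+(m-1)a.$$

Fix $\theta_{r+1}=1-\theta_1\in(0,1)$, with all other $\theta_s$ zero. Equation (5) gives

$$\frac{\lambda_r}{\Lambda_r}=1-\frac{\theta_{r+1}(b-a)^2}{T(\theta_1+\theta_{r+1}T)}.$$

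Multiply $a_2$ and $b_2$ by a common integer tending to infinity. The angles are unchanged, and the ratio tends to

$$1-\Big(\frac{b-a}T\Big)^2=1-\Big\{\frac{m\sin^2(\Omega_r+\delta)-1}{m-1}\Big\}^2.$$

For $m=2$ this is $\cos^2(2\Omega_r)$, and the angle vectors are dense as in Appendix C. For every $m$, it tends to zero as $\Omega_r+\delta\uparrow\pi/2$. ∎

### E. Proof of Theorem 4

We show that the Laplace transform order (Shaked and Shanthikumar, 2007, Chapter 5) passes through the recursion of Lemma 1.

*Step 1: the extremal distributions.* Let $Y=m-l$ be nonconstant. Then $1\le\zeta\le u-l$. The two stated masses of $\mathcal L^-$ are nonnegative and sum to $E\{Y(2j+1-Y)\}/\{j(j+1)\}$. This is at most one, because $(Y-j)(Y-j-1)\ge0$ for integer $Y$. The masses reproduce $EY=d$ and $EY^2=d\zeta$, and none lies above $u$.

For $0<y\le1$, let $p$ be the quadratic that interpolates $x\mapsto y^x$ at $l$, $l+j$ and $l+j+1$. The third derivative of $y^x$ is nonpositive, and $(x-l)(x-l-j)(x-l-j-1)\ge0$ at all integers $x\ge l$. The interpolation remainder formula therefore gives $y^x\le p(x)$ at those integers, with equality on the support of $\mathcal L^-$. For the nodes of $\mathcal L^+$, the corresponding product is nonpositive at all integers $x\le u$, and the inequality is reversed. Since the first two moments agree,

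$$E_{\mathcal L^+}(y^m)\le E_{\mathcal L}(y^m)\le E_{\mathcal L^-}(y^m).\tag{17}$$

*Step 2: levels up to $r$.* Write $X\preceq X'$ if $Ee^{-tX}\ge Ee^{-tX'}$ for all $t\ge0$. By independence, $Ee^{-tA_v}$ is the probability generating function of $m_v$ evaluated at $Ee^{-tw_u}$. Thus $A_v$ decreases in the order $\preceq$ when the children's $w_u$ decrease in that order and the generating function increases.

The map $\psi_s$ preserves the order. This is trivial for $\theta_s=0$. For $\theta=\theta_s>0$,

$$e^{-t\psi_s(x)}=e^{-t/\theta}\sum_{i\ge0}\frac{(t/\theta)^i}{i!}(1+\theta x)^{-i},$$

and each $(1+\theta x)^{-i}$ with $i\ge1$ is a gamma mixture of the functions $e^{-t'x}$. Induction on the level and (17) give $w^-\preceq w\preceq w^+$ at level $r$, where superscripts refer to the extremal distributions.

*Step 3: levels above $r$.* Condition on the upper part of the shape and on the assignments. The $w_v$ for $v\in\mathcal U_r$ remain independent. Let $\mathbf Z$ have columns $\mathbf 1_v$, $v\in\mathcal U_r$. Then

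$$\mathbf R=\bigoplus_{v\in\mathcal U_r}\mathbf R_v+\mathbf Z\mathbf B\mathbf Z',$$

where $\mathbf B$ is positive semidefinite and depends only on the upper part. The Woodbury identity gives $\mathbf Z'\mathbf R^{-1}\mathbf Z=\{\operatorname{diag}(1/w_v)+\mathbf B\}^{-1}$.

Both $\mathbf 1'\mathbf R^{-1}\mathbf 1$ and $\mathbf z'\mathbf R^{-1}\mathbf z$ are quadratic forms in this last matrix, with fixed coefficient vectors. By block inversion, each depends on a single $w_v$ as

$$c_0+\frac{c_1}{1/w_v+c_2},\qquad c_0,c_1,c_2\ge0.$$

Here $c_2\ge0$ because it is a Schur complement of the positive semidefinite matrix obtained by omitting the term $1/w_v$. For $c_2>0$,

$$\frac1{1/w+c_2}=c_2^{-2}\int_0^\infty(1-e^{-tw})e^{-t/c_2}\,dt.$$

The expectation of this function is therefore increasing in the order $\preceq$, and the case $c_2=0$ follows by a limit. Replacing the $w_v$ one at a time shows that both expectations in (8) are smallest under the $\mathcal L_s^-$ and largest under the $\mathcal L_s^+$. Equation (6) completes the proof. ∎

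### F. Proof of Theorem 5

Let $\mathbf f$ be a vector of nonnegative weights that depends only on the shape, with $E(\mathbf 1'\mathbf f)>0$. Multiply each observation's term in the independence estimating equations by its weight. In the parametrization of Appendix A, the sandwich covariance of $\hat{\boldsymbol\gamma}$ is

$$\{E(\mathbf 1'\mathbf f)\}^{-2}\operatorname{diag}\big[E(\mathbf f'\mathbf R\mathbf f),\ E\{(\mathbf f\circ\mathbf z)'\mathbf R(\mathbf f\circ\mathbf z)\}\big],\tag{18}$$

where $\circ$ is the entrywise product.

For (a), take $\mathbf f=\mathbf 1$ and use $\mathbf z'\mathbf R\mathbf z=\sum_s\theta_s\sum_{v\in\mathcal U_s}(\mathbf 1_v'\mathbf z)^2$. Given the shape, $(\mathbf 1_v'\mathbf z)^2$ has mean $n_v^2$ for $s\le r$. For $s>r$, its mean is the sum of (9) over the blocks in $v$, with $n_u$ in place of $w_u$. Since $\sum_{s>r}\theta_s=\alpha_{r-1}$, we get $E(\mathbf z'\mathbf R\mathbf z)=\bar n\tilde\Lambda_r$. Likewise $E(\mathbf 1'\mathbf R\mathbf 1)=\bar n\tilde\Lambda_H$, which proves (a).

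For (b), apply Lemma 2 to the variables $P_1,\dots,P_H$ of Appendix C. Let $F_\ell$ be the value of $F$ on the path to observation $\ell$, and set

$$f_\ell=p_\ell F_\ell,\qquad p_\ell=(M_2\cdots M_H)^{-1}.$$

Then $E(\mathbf 1'\mathbf f)=\mathbb EF$. For $v$ at level $s$, we have $\sum_{\ell\in v}p_\ell=1/(k_sP_s)$. The Cauchy–Schwarz inequality gives $(\mathbf 1_v'\mathbf f)^2\le\sum_{\ell\in v}p_\ell F_\ell^2/(k_sP_s)$. Hence, by (10),

$$E(\mathbf f'\mathbf R\mathbf f)\le\sum_s\frac{\theta_s}{k_s}\,\mathbb E(F^2/P_s)\le\frac{\lambda_H}{\bar n}(\mathbb EF)^2\sec^2\Omega_H.$$

For $r=H$, the two diagonal entries of (18) are equal, and (b) follows. ∎
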